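# The Trainability Threshold of Randomized Quantum Generative Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum generative models are believed to pass, as parameters are added, from a loss landscape dominated by poor local minima to one free of them. Existing derivations of this transition count minima in expectation in a Wishart approximation of the loss. We prove the transition for the circuits themselves, with high probability, when trainable Pauli rotations alternate with fixed Haar random layers. In Hilbert space dimension $N$, a model with $2N+O(\sqrt N\log N)$ parameters has no spurious local minima for any Hamiltonian. With $2\gamma N$ parameters and $\gamma<1$, almost all local minima are spurious under a mild spectral gap condition, although the model can approximate the ground state. For the task of learning a state, we find the number of local minima at every loss value to exponential accuracy. Almost all of them lie at angle $\arccos\sqrt\gamma-\sqrt{\gamma(1-\gamma)}$ from the target.

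## 1 Introduction

### 1.1 Motivation

Whether local search can train a model depends on where the local minima of its loss lie. For Gaussian landscapes, random matrix theory answers this question in detail (Auffinger et al., 2013). For quantum models, numerical work shows an abrupt improvement in training at a critical number of parameters (Kiani et al., 2020).

Anschuetz (2022) explained this by approximating the loss of a random Pauli circuit with a Wishart random field. The expected density of local minima of that field changes character at $p=2m$ parameters, where $m$ depends on the spectrum of the Hamiltonian. As that paper notes, the approximation controls the count for the circuit only when $p$ is far below $2m$. The method was later extended to shallow circuits (Anschuetz & Kiani, 2022) and to circuits with algebraic structure (Anschuetz, 2025), and evaluated at finite size (Michálek et al., 2026).

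Results about the circuits themselves give sufficient conditions. You et al. (2022) prove that gradient flow converges when $p$ is a large enough polynomial in the dimension $N$ and the spectral ratio, and they ask for the critical parameter count. Wiedmann et al. (2025) construct trap-free ansatzes with $N^2$ parameters. Larocca et al. (2023) study when the generic rank of the Jacobian saturates. Saturation alone does not exclude traps, which can sit at points where the rank drops (see Senge, 2026, §10.30.13).

### 1.2 Our Contributions

We locate the transition without any approximating field, for circuits with $p$ Pauli rotations separated by fixed Haar random unitaries.

1. If $p\ge 2N+C\sqrt N\log N$, every local minimum is a ground state, simultaneously for all Hamiltonians (Theorem 1).
2. If $p/2N\to\gamma<1$, almost all local minima are spurious, for every Hamiltonian with a unique ground state and spectral ratio $N^{o(1)}$ (Theorem 2). The constant $2$ is therefore sharp.
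3. For the infidelity loss, we count local minima at each loss value, both in expectation and for a typical circuit (Theorem 3). They concentrate at infidelity
$$\sin^2\!\Big(\arccos\sqrt\gamma-\sqrt{\gamma(1-\gamma)}\Big).$$

Our ensemble is the partially trainable ansatz of You et al. (2022), with a Pauli generator and the full unitary group. It is also the unstructured case of the setting of Anschuetz (2025). Its generators are Haar conjugates of a Pauli operator, whereas those of Anschuetz (2022) are Clifford conjugates. We make no claim about the Clifford ensemble.

## 2 Preliminaries

### 2.1 Quantum Generative Models

Let $N=2^n$ and fix a unit vector $\psi\in\mathbb C^N$. A *uniform involution* is a Haar conjugate of a nonidentity Pauli operator. Take independent uniform involutions $Q_1,\dots,Q_p$ and an independent Haar unitary $V$, and set
$$\psi(\theta)=VU(\theta)\psi,\qquad U(\theta)=e^{-i\theta_pQ_p}\cdots e^{-i\theta_1Q_1}.$$
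This defines a map from the torus $\mathbb T^p=(\mathbb R/\pi\mathbb Z)^p$ to the state space $\mathbb{CP}^{N-1}$, which has real dimension $D=2N-2$.

For a Hamiltonian $H$ with eigenvalues $\lambda_1\le\dots\le\lambda_N$, the loss is
$$F(\theta)=\langle\psi(\theta),H\psi(\theta)\rangle .$$
A local minimum is *spurious* if it is not global. If the ground state $t$ is unique, we write
$$\Delta=\lambda_2-\lambda_1,\qquad \kappa=(\lambda_N-\lambda_1)/\Delta,\qquad \alpha(\theta)=\arccos|\langle t,\psi(\theta)\rangle|.$$
Learning the state $t$ corresponds to $H=1-tt^\dagger$, for which $F=\sin^2\alpha$ is the infidelity.

### 2.2 Conventions and Concentration

Inner products are antilinear in the first argument, and $(u,v)=\operatorname{Re}\langle u,v\rangle$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Positive constants $c,C$ do not depend on $N$ and may change between lines. We always take $N$ large, and "with high probability" means with probability tending to one.

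We use two standard facts repeatedly.

- A function of independent uniform involutions that is $a$-Lipschitz for the $\ell^2$ sum of Frobenius distances deviates from its mean or median by $s$ with probability at most $Ce^{-cNs^2/a^2}$ (Meckes & Meckes, 2013). The same holds for functions of independent Gaussians of variance $O(1/N)$.
- The singular values of a $d\times q$ standard real Gaussian matrix, $q\le d$, lie within $\sqrt q+s$ of $\sqrt d$ with probability at least $1-2e^{-s^2/2}$ (Davidson & Szarek, 2001).

## 3 Quantum Generative Models as Stationary Random Fields

Two properties of the circuit replace the Wishart approximation. Let $U_{<j}$ be the product of the first $j-1$ rotations at $\theta$, and define $Q_j^\theta=U_{<j}^\dagger Q_jU_{<j}$ and $V^\theta=VU(\theta)$.

**Lemma 1 (Stationarity).** For each fixed $\theta$, the tuple $(V^\theta,Q^\theta)$ has the law of $(V,Q)$, and
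$$\psi(\theta+x)=V^\theta e^{-ix_pQ_p^\theta}\cdots e^{-ix_1Q_1^\theta}\psi .$$

*Proof.* The identity telescopes. Given $Q_1,\dots,Q_{j-1}$, the matrix $Q_j^\theta$ is a uniform involution. Given all the generators, $V^\theta$ is Haar distributed. ∎

When working at one point we drop the superscript on $Q_j$. We write $Q_j\psi=s_j\psi+v_j$ with $v_j\perp\psi$, and define the real linear map
$$J:\mathbb R^p\to\psi^\perp,\qquad Jx=\sum_jx_jv_j .$$
Up to an isometry, $J$ is the Jacobian of the map to state space.

The second property says that a few gates suffice to sample very rare sets of states.

**Lemma 2 (Equidistribution).** Consider a circuit with $L\ge N^{2/3}$ gates, a fixed state $t$, and a Borel set $S$ of states with uniform measure $|S|\ge N^{-L/5}$. With high probability, uniformly in $S$, the fraction of $\theta\in\mathbb T^L$ with $(V^\theta)^\dagger t\in S$ is at least $|S|/2$.

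The proof is in Appendix A. This lemma is what lets us pass from expectations to typical circuits.

## 4 The Loss Landscape

### 4.1 The Overparameterized Regime

**Theorem 1 (Absence of traps).** There is an absolute constant $C_0$ such that, if $p\ge 2N+C_0\sqrt N\log N$, the following hold with probability at least $1-N^{-N}$.

**(a)** The map $\mathbb T^p\to\mathbb{CP}^{N-1}$ is open and onto.

**(b)** For all $H$ simultaneously, every local minimum of $F$ is a ground state.

**(c)** For any $H$ fixed in advance, the Hessian has a negative eigenvalue at every critical point that is not a ground state. Gradient descent with a small enough constant step converges to a ground state from almost every starting point.

Part (a) applies to other losses as well. The map from states to measurement distributions is open and onto. Hence no finite convex function of the model's output distribution has a spurious local minimum in $\theta$.

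The proof, in Appendix B, allows the Jacobian to lose rank. We show that second derivatives along its kernel always supply the missing directions. At a given point this fails with probability small enough for a union bound over the whole torus.

### 4.2 The Underparameterized Regime

Throughout this subsection, $p/2N\to\gamma\in(0,1)$.

**Theorem 2 (Prevalence of traps).** Suppose $H$ has a unique ground state and $\kappa=N^{o(1)}$. There is $c=c(\gamma)>0$ such that, with high probability:

**(a)** $\min F\le\lambda_1+N^{-\gamma/4}\Delta$;

**(b)** $F$ has at least $N^{p/2}(c/\kappa)^N$ local minima;

**(c)** at most a fraction $e^{-N}$ of them have $F<\lambda_1+(c/\kappa)^{4/(1-\gamma)}\Delta$.

The hypothesis covers all Hamiltonians with a unique ground state, norm $\operatorname{poly}(n)$ and gap $1/\operatorname{poly}(n)$. The proof is in Appendix C.

For the infidelity we obtain the full distribution. The function $\beta\mapsto\beta-\gamma\tan\beta$ increases on $[0,\arccos\sqrt\gamma]$ from $0$ to
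$$\alpha_*=\arccos\sqrt\gamma-\sqrt{\gamma(1-\gamma)} .$$
Let $\beta=\beta(\alpha)$ be its inverse, and define
$$\Sigma(\alpha)=(1-\gamma)\log\sin\beta+\gamma\log\cos\beta,\qquad 0<\alpha\le\alpha_* .$$
Let $\operatorname{Crt}_0(\alpha)$ be the number of local minima with $\alpha(\theta)\le\alpha$.

**Theorem 3 (Distribution of local minima).** Let $H=1-tt^\dagger$. For each fixed $\alpha\in(0,\pi/2]$, with high probability and also in expectation,
$$\operatorname{Crt}_0(\alpha)=\Big(\frac{\pi N}{e^2}\Big)^{p/2}\exp\big(2N\,\Sigma(\min\{\alpha,\alpha_*\})+o(N)\big).$$
For each $\varepsilon>0$, with high probability no local minimum has $\alpha(\theta)>\alpha_*+\varepsilon$, and only a fraction $e^{-\Omega(N)}$ have $\alpha(\theta)<\alpha_*-\varepsilon$.

Because the gates are ordered, the Hessian is a sum of discretized stochastic integrals. Appendix D computes its Laplace transform and recovers its spectrum. The use of averaged spherical integrals to control an extreme eigenvalue follows Guionnet & Husson (2020). Appendix E then does the counting.

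### 4.3 Discussion of the Transition

To leading order, the threshold is $2N$ for every Hamiltonian in Theorem 2. The Wishart field of Anschuetz (2022) instead has its transition at $2m$, with $m=\|H-\lambda_1\|_*^2/\|H-\bar\lambda\|_F^2$. Here $\|\cdot\|_*$ is the nuclear norm and $\bar\lambda$ is the mean eigenvalue. For $H=\sum_i(1-Z_i)/2$ this gives $2m=2nN$, so for our circuits the Wishart threshold is too large by a factor of $n$.

Theorem 3 shows that the transition is continuous. The infidelity of a typical local minimum is asymptotic to $\frac49(1-\gamma)^3$ as $\gamma\uparrow1$, and its fidelity is asymptotic to $4\gamma$ as $\gamma\downarrow0$. The global minimum tends to zero for every $\gamma>0$, so the traps are not caused by limited expressivity. Montanari & Subag (2023) prove a related gap, between existence of solutions and their accessibility to local search, for Gaussian systems of equations.

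The equation $\beta-\gamma\tan\beta=\alpha$ also governs the free unitary Poisson law (Kabluchko, 2021), and our Hessian spectrum is a relative of the free tangent law (Ejsmont & Lehner, 2020). Our proofs do not rely on either work.

## 5 Conclusion

For circuits with Haar random layers, spurious local minima dominate below $2N$ parameters and disappear just above it. We have not determined the exact width of the critical window, or a convergence rate in Theorem 1(c). Below the threshold we count minima, but do not prove which ones gradient descent reaches. Extending the results to Clifford or geometrically local layers is also open.

### Reproducibility Statement

All results are analytic. The appendices contain the proofs and state the external theorems they use.

## A General Properties of the Random Field

### A.1 Equidistribution

*Proof of Lemma 2.* Define $\mathcal Pf(u)=\mathbb Ef(e^{ixQ}u)$, with $x$ a uniform angle and $Q$ a uniform involution. By Lemma 1, the fraction in question has mean $|S|$ and second moment $\langle 1_S,\mathcal P^L1_S\rangle$.

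The space $L^2(\mathbb{CP}^{N-1})$ is the sum of the spaces $\mathcal H_k$ of harmonic polynomials of bidegree $(k,k)$. These are inequivalent irreducible representations of the unitary group, of dimension at most $N^{2k}$. Since $\mathcal P$ commutes with the group, it acts on $\mathcal H_k$ by a scalar $\rho_k$.

The polynomial $f(u)=(u_1+iu_2)^k(\bar u_1+i\bar u_2)^k$ lies in $\mathcal H_k$. It satisfies $f(e_1)=1$ and $|f(u)|\le(|u_1|^2+|u_2|^2)^k$. Let $a$ be the component of $Qe_1$ orthogonal to $e_1,e_2$. Evaluating $\mathcal Pf$ at $e_1$ gives
$$|\rho_k|\le\mathbb E(1-|a|^2\sin^2x)^k\le\min\{3/4,\;Ck^{-1/2}+C/N\}\qquad(k\ge1),$$
where we used $\mathbb E(1-|a|^2)=O(1/N)$.

The reproducing kernel of $\mathcal H_k$ is bounded by its dimension, so the projection of $1_S$ onto $\mathcal H_k$ has squared norm at most $N^{2k}|S|^2$. Use this for $k\le\sqrt N$, and $\|1_S\|^2=|S|$ for the rest. The variance divided by $|S|^2$ is then at most
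$$\sqrt N\,N^{2\sqrt N}(3/4)^L+(CN^{-1/4})^L/|S|=o(1).$$
Chebyshev's inequality finishes the proof. ∎

### A.2 Local Regularity

**Lemma 3.** Let $p\le2N$ and fix $\theta$. For $R$ above an absolute constant,
$$\mathbb P\Big(\sup_{z\in\mathbb C^p,\,|z|\le1}|\psi(\theta+z)|>R\Big)\le e^{-cN\log^2R}.$$

*Proof.* Take $\theta=0$ and put $\zeta_j=\operatorname{Im}z_j$. For a unit vector $u$,
$$|e^{-iz_jQ_j}u|^2=\cosh2\zeta_j+\langle u,Q_ju\rangle\sinh2\zeta_j\le\exp\big(2\zeta_j^2+\langle u,Q_ju\rangle\tanh2\zeta_j\big).$$
The variable $\langle u,Q_ju\rangle$ is centered and sub-Gaussian with variance proxy $C/N$. Conditioning gate by gate gives $\mathbb E|\psi(z)|^{2\nu}\le e^{8\nu+C\nu^2/N}$ for $|z|\le2$.

The function $|\psi(z)|^{2\nu}$ is subharmonic, so its supremum on the unit ball is at most $4^p$ times its average on the ball of radius $2$. Apply Markov's inequality with $\nu=cN\log R$. ∎

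### A.3 The Law of the Gate Data

Fix a unit vector $\varphi\perp\psi$ and write
$$Q_j\psi=s_j\psi+(\xi_j+iy_j)\varphi+a_j,\qquad Q_j\varphi=(\xi_j-iy_j)\psi+s_j'\varphi+b_j,$$
with $a_j,b_j\perp\psi,\varphi$. Let $S_j$ be the $2\times2$ compression of $Q_j$ to the span of $\psi,\varphi$, and put $h_j=(s_j'-s_j)/2$.

The block $S_j$ has the matrix beta density proportional to $\det(1-S^2)^{N/2-2}$ on $\|S\|<1$ (Collins, 2005). Since $Q_j^2=1$, unitary invariance gives
$$[a_j\ b_j]=Y_j(1-S_j^2)^{1/2},\tag{1}$$
where $Y_j$ is an independent uniform orthonormal $2$-frame in $\mathbb C^{N-2}$.

Put $d=2N-8$. The *Gaussian law* of $S_j$ is the one with density proportional to $e^{-d\operatorname{tr}S^2/4}$. Under it, $\xi_j,y_j,h_j$ are independent $\mathcal N(0,1/d)$ variables. A *box* is an event $\{|y_j|\le\eta_j\text{ for all }j\}$ with $\eta_j\in(0,\infty]$.

**Lemma 4.** Let $p\le2N$. The true and Gaussian probabilities of any box agree up to an absolute constant factor. Conditioned on a box, the true law of $(S_j)_j$ has density at most $C$ with respect to the conditioned Gaussian law.

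*Proof.* For one gate, the ratio $w(S)$ of the unnormalized densities satisfies $1-N\operatorname{tr}S^4\le w\le1$. Its Gaussian mean is therefore $1-O(1/N)$, with or without conditioning on $|y_j|\le\eta_j$. Multiply over the gates. ∎

### A.4 A Kac–Rice Upper Bound

Let $H^\theta=(V^\theta)^\dagger HV^\theta$ and $\sigma=|(H^\theta-F)\psi|$. Where $\sigma>0$, take $\varphi=-(H^\theta-F)\psi/\sigma$. Then
$$\nabla F=-2\sigma y .$$
Since $\varphi$ depends only on $V^\theta$, the gate data have the law of Section A.3, independently of $\psi(\theta)$. Write $\det_+X$ for $\det X$ if $X\succ0$, and for zero otherwise.

**Lemma 5.** Let $p<D$. Almost surely, all critical points with $\sigma>0$ are nondegenerate. Let $\hat M$ be a continuous function of $(V^\theta,Q^\theta)$ on $\{\sigma>0\}$ that equals $\nabla^2F/2\sigma$ when $y=0$. Let $O$ be an open set of states on which $\sigma>0$. The expected number of local minima with $\psi(\theta)\in O$ is at most
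$$C(\pi N)^{p/2}\limsup_{\eta\downarrow0}\mathbb E\big[\det{}_+\hat M\cdot1\{\psi(0)\in O\}\ \big|\ \|y\|_\infty\le\eta\big].$$

*Proof.* The change of variables $(\theta,V,Q)\mapsto(\theta,V^\theta,Q^\theta)$ is a diffeomorphism. In the new variables $y_j=\frac12\operatorname{tr}(Q_jY)$, where $Y$ has eigenvalues $\pm1$ on the span of $\psi,\varphi$ and vanishes on its complement.

The differential of $y_j$ in $Q_j$ vanishes only if $[Q_j,Y]=0$. Together with $y_j=0$, this forces $Q_j=\pm1$ on that span. This condition has real codimension $2N>p$, so almost surely it holds at no $\theta$. Elsewhere, zero is a regular value of $y$, and parametric transversality gives nondegeneracy.

By the inverse function theorem, each nondegenerate minimum with output in $O$ contributes $1$ in the limit $\eta\downarrow0$ to
$$(2\eta)^{-p}\int_{\mathbb T^p}\det{}_+\hat M\cdot1\{\|y\|_\infty\le\eta,\ \psi(\theta)\in O\}\,d\theta .$$
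Apply Fatou's lemma and Lemma 1. The torus has volume $\pi^p$, and by Lemma 4 the box has probability at most $C(2\eta)^p(N/\pi)^{p/2}$. ∎

## B Proof of Theorem 1

Appending gates preserves openness, because for fixed later angles it composes the map with a unitary. We therefore first take $p=D+k$, and set
$$k=\lceil C_0\sqrt N\log N\rceil,\qquad r=\lceil\sqrt N\rceil,\qquad\Lambda=C_1\log N .$$
We choose $C_1$ large, and then $C_0$ much larger. The constants $c,C$ below depend on neither.

For a unit vector $\varphi\perp\psi$, let $K=K_\varphi$ be the symmetric matrix with zero diagonal and
$$K_{jl}=(Q_l\varphi,Q_j\psi)\qquad(j<l).$$
Remove the factor $V^\theta$ and use the chart $u\mapsto u/\langle\psi,u\rangle-\psi$. The first derivative of the circuit is then $-iJ$. Along $x\in\ker J$, the real inner product of its second derivative with $\varphi$ is $-x^TK_\varphi x=x^TK_{-\varphi}x$.

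### B.1 Estimates at One Point

**Lemma 6.** Fix $\theta$ and $\varphi$. With probability at least $1-N^{-110N}$:

(i) at most $r$ of the $D$ singular values of $J$ are below $N^{-3}$;

(ii) $x^TKx\le-|x|^2/N$ on a $2r$-dimensional subspace of $\ker J$.

*Proof.* Let $\Psi$ be the real matrix with columns $Q_j\psi$. Let $\Pi_j$ be the projection onto the complex span of $\psi,v_j$. A subscript $T$ restricts to the columns or coordinates in $T$.

**Step 1: two likely events.** The first event is
$$\|\Psi\|^2\le\Lambda,\qquad\sum_j|\Pi_j\varphi|^2\le\Lambda.\tag{2}$$
For a fixed unit vector $u$, both $X=(u,Q_j\psi)^2$ and $X=|\Pi_j\varphi|^2$ satisfy $\mathbb Ee^{cNX}\le2$. Independence, and a net of $9^{2N}$ vectors $u$, show that (2) fails with probability at most $C^Ne^{-cN\Lambda}\le N^{-111N}$.

The second event is
$$\text{for all }|T|\le3N/2,\text{ at most }r\text{ singular values of }J_T\text{ lie outside }[1/20,3].\tag{3}$$
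For fixed $T$, the columns of $J_T$ are independent Gaussian vectors rescaled to length $1+o(1)$ with high probability. So with probability above $1/2$, all its singular values lie in $[1/10,2]$. The Frobenius distance from $J_T$ to the set of such matrices is thus a Lipschitz function with median zero. If (3) fails for $T$, Mirsky's inequality makes this distance at least $\sqrt r/20$. Hence (3) fails with probability at most $2^pCe^{-cNr}$.

**Step 2: proof of (i).** Write $v_j=|v_j|g_j/|g_j|$, where the $g_j$ are the columns of a standard Gaussian $D\times p$ matrix $\mathsf G$. Except with probability $e^{-cN^2}$, all $|g_j|\le N$. By (2), $\sum_js_j^2\le\Lambda$, so the set $T=\{j:|v_j|\ge1/2\}$ has at least $D+k/2$ elements.

If (i) fails, then $|\mathsf G_T^Tw|\le2N^{-2}|w|$ on an $r$-dimensional subspace of $\mathbb R^D$. Choosing a minor of maximal volume gives a basis of this subspace that is the identity on some $r$ coordinates and has all entries bounded by $1$. The corresponding $r$ rows of $\mathsf G_T$ then each lie within $2\sqrt DN^{-2}\le1/N$ of the span of the other $D-r$ rows.

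That span has codimension at least $k/2$. For a fixed $T$ and a fixed choice of rows, the event therefore has probability at most $N^{-rk/2}$. There are at most $2^{p+D}$ choices.

**Step 3: the remaining randomness.** Condition on all $Q_j\psi$, assuming (2) and (3). Almost surely $\dim\ker J=k$. Let $P$ project onto $\ker J$.

The matrices $Q_l'=Q_l(1-\Pi_l)$ are now independent uniform involutions on spaces of dimension $N-2$. Define $u_l\in\mathbb R^p$ by $(u_l)_j=(Q_l'\varphi,Q_j\psi)$ for $j<l$ and $(u_l)_j=0$ otherwise. Put
$$K'=\sum_l(e_lu_l^T+u_le_l^T),\qquad X=PK'P,$$
and regard $X$ as an operator on $\ker J$.

Deleting entries does not increase the Frobenius norm. So (2) gives $\|K-K'\|_F\le\sqrt2\Lambda$, and shows that $X$ is a $C\sqrt\Lambda$-Lipschitz function of $(Q'_l)_l$. Also, $X$ and $-X$ have the same law. Concentration of $x^TXx$, and a net of $9^k$ vectors, give
$$\mathbb E\|X\|\le C\sqrt{\Lambda k/N}.\tag{4}$$

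**Step 4: a variance bound.** Split the gates into three consecutive blocks $T_1,T_2,T_3$ of nearly equal size. For $i=1,2$, (3) gives a subspace of $\ker J$ of codimension at most $2r$ on which
$$\tfrac1{20}|x_{T_i^c}|\le|J_{T_i^c}x_{T_i^c}|=|J_{T_i}x_{T_i}|\le3|x_{T_i}| .$$
On this subspace $|x_{T_i}|\ge c|x|$. Taking $i=2$ gives $\sum_{l\in T_2}P_{ll}\ge ck$.

Now fix $l\in T_2$. Take $i=1$ and apply (3) to $\{j<l\}$. We obtain a subspace of $\ker J$ of codimension at most $3r+4$ on which $\sum_{j<l}x_jv_j$ has norm at least $c|x|$ and is complex orthogonal to $v_l$ and $\varphi$.

For complex orthonormal $u,u'$ in the range of $1-\Pi_l$, we have $\mathbb E(Q'_lu,u')^2\ge1/2N$. Thus $\mathbb E|Pu_l|^2\ge ck/N$ whenever $|\Pi_l\varphi|^2\le1/2$. By (2), this excludes at most $2\Lambda$ indices. Since the summands of $K'$ are independent and centered,
$$\mathbb E\|X\|_F^2\ge2\sum_lP_{ll}\,\mathbb E|Pu_l|^2\ge ck^2/N.\tag{5}$$

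**Step 5: proof of (ii).** Let $X_-$ be the negative part of $X$. By symmetry, $\mathbb E\|X_-\|_F^2=\frac12\mathbb E\|X\|_F^2$. By concentration, $\|X_-\|_F$ has variance at most $C\Lambda/N$. So (5) gives $\mathbb E\|X_-\|_F\ge ck/\sqrt N$.

Let $f(X)$ be the Frobenius distance to the symmetric operators with at most $2r$ negative eigenvalues. By the Hoffman–Wielandt inequality, it is the $\ell^2$ norm of the negative eigenvalues after the lowest $2r$ are removed. Since $r\Lambda/k=O(C_1/C_0)$ is small, (4) gives
$$\mathbb Ef(X)\ge\mathbb E\|X_-\|_F-\sqrt{2r}\,\mathbb E\|X\|\ge ck/\sqrt N .$$
Thus $f(X)\ge cC_0\log N$, except with probability $Ce^{-ck^2/\Lambda}\le N^{-111N}$. On this event,
$$f(PKP)\ge(cC_0-\sqrt2C_1)\log N\ge1 .$$
Hence more than $2r$ eigenvalues of $PKP$ are at most $-k^{-1/2}\le-1/N$. ∎

### B.2 From One Point to the Torus

Take an $N^{-20}$-net of the pairs $(\theta,\varphi)$, of size at most $N^{100N}$. With probability at least $1-N^{-N}$, Lemma 6 holds at every net point.

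Consider any pair, and mark quantities at the nearest net point by a subscript $0$. Since $\|Q_j^\theta-Q_j^{\theta_0}\|\le2\|\theta-\theta_0\|_1$, both $\|J-J_0\|$ and $\|K-K_0\|$ are at most $N^{-15}$. In particular, $J$ has corank at most $r$.

Let $W$ be the span of the right singular vectors of $J_0$ with singular value below $N^{-3}$, including the kernel. Then $\dim W\le k+r$, and $W$ contains the subspace $W_-$ given by (ii). Each unit vector of $\ker J$ lies within $N^{-12}$ of $W$. So projection onto $W$ is injective on $\ker J$, which has dimension at least $k$. The preimage of $W_-$ has dimension at least $k+2r-(k+r)=r$. Since $\|K\|\le p$, the form $K$ is negative definite on it. We have shown:

$$\text{for all }\theta,\varphi:\quad\operatorname{corank}J\le r,\quad\text{and }K_\varphi|_{\ker J}\text{ has at least }r\text{ negative eigenvalues}.\tag{6}$$

We now use the second-order open mapping theorem (Agrachev & Sachkov, 2004, Theorem 20.3). Suppose a smooth map has corank $m$ at a point. Suppose also that, for every nonzero covector annihilating the image of the differential, the corresponding component of the Hessian has at least $m$ negative eigenvalues on the kernel of the differential. Then the map is open at that point.

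By (6), our map is open everywhere. Its image is open and compact, so it is the whole state space. This proves (a).

An open map sends local minima of $F$ to local minima of the Rayleigh quotient, and these are ground states. This proves (b).

For (c), allow any $p\ge D+k$, and consider a critical point that is not a ground state. There are two cases.

- If $\sigma>0$, the Hessian restricted to $\ker J$ equals $2\sigma K_\varphi$, with $\varphi$ as in Section A.4. By (6), it has a negative direction supported on the first $D+k$ gates.
- If $\sigma=0$, the output is an eigenvector with eigenvalue $E>\lambda_1$, and the Hessian form is $2\langle Jx,(H^\theta-E)Jx\rangle$. By parametric transversality in $V$, the circuit is almost surely transverse to each projectivized eigenspace of $H$. So some $Jx$ is a unit ground vector of $H^\theta$ plus a vector in its $E$-eigenspace. The form takes the value $2(\lambda_1-E)<0$ there.

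Finally, $F$ is analytic on a compact torus. Gradient descent with a small constant step therefore converges, by the Łojasiewicz argument of Absil et al. (2005). From almost every starting point, its limit has no negative Hessian eigenvalue (Lee et al., 2019). ∎

## C Proof of Theorem 2

Normalize so that $\lambda_1=0$ and $\Delta=1$. Let $\delta=\sin\alpha(\theta)$ be the trace distance from $\psi(\theta)$ to $t$. Then
$$\delta^2\le F\le\kappa\delta^2,\qquad\sigma^2\ge\delta^2(1-\delta^2),\qquad\mathbb P(\delta\le\varepsilon)=\varepsilon^D .$$

**(a)** Apply Lemma 2 with $L=p$ to the event $\delta\le N^{-\gamma/6}$. This gives $\min F\le\kappa N^{-\gamma/3}\le N^{-\gamma/4}$.

**(b)** Call $\theta$ *regular* if $J$ has least singular value at least $(1-\sqrt\gamma)/2$, and the supremum in Lemma 3 is at most a large constant. Regularity has probability $1-o(1)$. It depends only on $Q^\theta$, so it is independent of $\delta(\theta)$.

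At a regular point, Cauchy's estimates show that the trace distance from $\psi(\theta+x)$ to $\psi(\theta)$ is $|Jx|+O(|x|^2)$. It is therefore at least some constant $c_0$ on a sphere $|x|=\rho$ of small constant radius.

Put $\varepsilon=c_0/(3\sqrt\kappa)$. If $\theta$ is regular and $\delta(\theta)\le\varepsilon$, then $F(\theta)\le c_0^2/9$, while $F\ge4c_0^2/9$ on that sphere. So there is a local minimum within distance $\rho$ of $\theta$.

By Lemma 2, and Markov's inequality for the irregular points, such $\theta$ have total volume at least $\pi^p\varepsilon^D/4$ with high probability. A ball of radius $\rho$ has volume at most $(C/N)^{p/2}$. Dividing proves (b).

**(c)** The diagonal entries of $\nabla^2F$ are at most $2\kappa$. For $\delta\le1/2$, Hadamard's inequality gives $\det_+(\nabla^2F/2\sigma)\le(2\kappa/\delta)^p$. Almost surely $\delta$ never vanishes, since $p<D$.

Let $\varepsilon'=(c'/\kappa)^{2/(1-\gamma)}$. By Lemma 5, the expected number of local minima with $\delta<\varepsilon'$ is at most
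$$C^NN^{p/2}\kappa^p(\varepsilon')^{D-p}\le N^{p/2}(Cc'^3/\kappa)^N .$$
For small $c'$ this is at most $e^{-2N}$ times the bound in (b). Markov's inequality and $F\ge\delta^2$ finish the proof. ∎

## D The Hessian of the Infidelity

Let $H=1-tt^\dagger$, $0<\alpha<\pi/2$ and $\tau=\tan\alpha$. With $\varphi$ as in Section A.4, we have $(V^\theta)^\dagger t=\cos\alpha\,(\psi+\tau\varphi)$ up to a phase. We work with $G=-\log|\langle t,\psi(\theta)\rangle|$, which has the same local minima as $F$.

Put $w_j=s_j+\tau(\xi_j+iy_j)$. Differentiating the logarithm of the overlap gives $\nabla G=-\tau y$. For $j\le l$, the Hessian $M=\nabla^2G$ has entries
$$\begin{aligned}M_{jl}&=(Q_l(\psi+\tau\varphi),Q_j\psi)-\operatorname{Re}(w_jw_l)\\&=(a_j,a_l+\tau b_l)+\xi_j\big((1-\tau^2)\xi_l+2\tau h_l\big)+(1+\tau^2)y_jy_l .\end{aligned}\tag{7}$$
The first line shows that $M_{jj}\le1+\tau^2y_j^2$.

**Lemma 7 (Hessian spectrum).** Condition on a box and on the angle being $\alpha_N$, where $\alpha_N\to\alpha\in(0,\pi/2)$. There is a compactly supported probability measure $\mu_\alpha$ such that the following hold, uniformly in the box.

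**(a)** For Lipschitz $f$ and $\varepsilon>0$,
$$\mathbb P\Big(\Big|\tfrac1p\operatorname{tr}f(M)-\int f\,d\mu_\alpha\Big|>\varepsilon\Big)\le e^{-cN^{5/4}}.$$

**(b)** If $\alpha>\alpha_*$, then $\mu_\alpha$ gives positive mass to $(-\infty,0)$. If $\alpha\le\alpha_*$, it is supported in $[0,\infty)$, and
$$\log\sin\alpha+\gamma\int\log(\lambda/\tau)\,d\mu_\alpha(\lambda)=\Sigma(\alpha)-\gamma.\tag{8}$$

**(c)** If $\alpha<\alpha_*$, there is $\lambda_0>0$ such that $M\succeq\lambda_0$ except with probability $e^{-cN/\log^4N}$.

The proof occupies the rest of this appendix.

### D.1 Reduction to Gaussian Data

In (1), replace $1-S_j^2$ by an independent complex Wishart matrix $\Gamma_j$, chosen so that $[\tilde a_j\ \tilde b_j]=Y_j\Gamma_j^{1/2}$ has independent $\mathcal N(0,1/d)$ real coordinates. Define $\tilde M$ by the second line of (7), using $\tilde a,\tilde b$ and omitting the $y$ term. By Lemma 4, we may bound failure probabilities for $\tilde M$ under the Gaussian law, at the cost of a constant factor.

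Under that law, $X_j=\|S_j\|_F^2+\|\Gamma_j^{1/2}-1\|_F^2$ satisfies $\mathbb Ee^{cNX_j}\le C$. This gives two comparisons.

First, except with probability $e^{-cN^{5/4}}$, we have $\sum_jX_j\le N^{1/4}$, and the matrices of Gaussian data have norm at most $N^{1/8}$. Since $|a_j-\tilde a_j|^2+|b_j-\tilde b_j|^2\le2X_j$ and $y_j^2\le X_j$, it follows that $\|M-\tilde M\|_F\le CN^{1/4}=o(\sqrt p)$.

Second, except with probability $e^{-cN/\log^4N}$, the Gaussian matrices have bounded norm and
$$\max_j\|\Gamma_j^{-1/2}(1-S_j^2)^{1/2}-1\|\le\log^{-2}N .$$
The matrices with columns $a_j-\tilde a_j$ and $b_j-\tilde b_j$ then have norm $O(\log^{-2}N)$. Taking the triangular part of a $p\times p$ matrix increases its norm by at most a factor $C\log p$ (Kwapień & Pełczyński, 1970). The $y$ term is positive semidefinite, so $M\succeq\tilde M-o(1)$.

It therefore suffices to prove the lemma for Gaussian $\tilde M$.

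On the convex set where the Gaussian matrices have norm at most $N^{1/8}$, the function $p^{-1}\operatorname{tr}f(\tilde M)$ is $CN^{-3/8}$-Lipschitz. Extend it to a Lipschitz function and apply Gaussian concentration. It lies within $\varepsilon$ of a deterministic value, except with probability $e^{-cN^{5/4}}$.

For a unit vector $x$, the form $x^T\tilde Mx$ is a sum of $2N-3$ independent quadratic Gaussian polynomials, each of $L^2$ norm $O(1/N)$. Bernstein's inequality and a net give
$$\mathbb P(\|\tilde M\|>s)\le e^{-cNs}\qquad(s\ge s_0).\tag{9}$$
Thus every subsequence has a further subsequence along which (a) holds for some $\mu$ supported in $[-s_0,s_0]$. We identify $\mu$ next.

### D.2 The Laplace Transform

For independent standard Brownian motions $B,B'$, integrating out $B'$ and applying the Cameron–Martin formula gives
$$\mathbb E\exp\Big(-\frac\rho2B_T^2-\omega\int_0^TB\,dB'\Big)=\Big(\cos\omega T+\frac\rho\omega\sin\omega T\Big)^{-1/2},\tag{10}$$
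for $T$ below the first zero of the bracket.

Given $x\in\mathbb R^p$, put $T=|x|^2/d$ and partition $[0,T]$ into intervals of lengths $x_j^2/d$. Given the increments over these intervals, the conditional mean of $\int B\,dB'$ is
$$\sum_l\Big(\sum_{j<l}\Delta B_j+\tfrac12\Delta B_l\Big)\Delta B'_l .$$
Compare this with (7). The form $x^T\tilde Mx$ is distributed as a sum of independent conditional means of $\rho B_T^2+2\omega\int B\,dB'$. There are $2N-4$ terms with $(\rho,\omega)=(1,\tau)$, and one with $(\rho,\omega)=(1-\tau^2,2\tau)$. Jensen's inequality and (10) give
$$\mathbb Ee^{-x^T\tilde Mx/2}\le\Big(\frac{\sin\alpha}{\sin(\alpha+\tau T)}\Big)^{N-2}\Big(\frac{\sin2\alpha}{\sin(2\alpha+2\tau T)}\Big)^{1/2}\qquad(\alpha+\tau T<\pi/2),$$
where $\alpha$ and $\tau$ are evaluated at $\alpha_N$. As the mesh tends to zero, the conditional means converge in $L^2$. By Fatou's lemma, each factor then converges to its upper bound.

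Let $I(g,X)$ be the average of $e^{-x^TXx/2}$ over the sphere $|x|^2=pg$. The mesh tends to zero on all but a vanishing fraction of this sphere. Hence, for $\alpha+\gamma\tau g<\pi/2$,
$$\frac2p\log\mathbb EI(g,\tilde M)\longrightarrow A(g):=-\frac1\gamma\log\frac{\sin(\alpha+\gamma\tau g)}{\sin\alpha}.\tag{11}$$

### D.3 The Limiting Spectrum

We use Theorem 6 of Guionnet & Maïda (2005) in the following form. Suppose real symmetric matrices $X_p$ have limiting spectral measure $\mu$, and their extreme eigenvalues have finite limits, the lower one being $\ell$. Then
$$\frac2p\log I(g,X_p)\longrightarrow\inf_{z<\ell}\Phi(g,z),\qquad\Phi(g,z)=-zg-\int\log\big(g(\lambda-z)\big)\,d\mu(\lambda)-1.\tag{12}$$
The function $\Phi$ is strictly convex in $z$. It is stationary where $g=g_\mu(z):=\int(\lambda-z)^{-1}d\mu(\lambda)$.

For small $g$, the minimizer lies below $-s_0$, so the limit does not depend on $\ell\ge-s_0$. By (9) and the concentration above, matrices with norm above $s_0$ or with spectral measure far from $\mu$ contribute negligibly to $\mathbb EI(g,\tilde M)$. A subsequence argument makes (12) uniform over the remaining matrices. So the limits (11) and (12) agree for small $g$.

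Differentiating in $g$, we get, for very negative $z$,
$$A(g_\mu(z))=\Phi(g_\mu(z),z),\qquad Z(g_\mu(z))=z,\tag{13}$$
where
$$Z(g)=\tau\cot(\alpha+\gamma\tau g)-1/g,\qquad0<g<(\pi-\alpha)/(\gamma\tau).$$
This determines $\mu=\mu_\alpha$ and proves (a).

Let $\lambda_-$ be the lower edge of $\mu$. Since $Z\to-\infty$ at both ends of its domain, (13) continues analytically to all $z<\lambda_-$. With $b=\alpha+\gamma\tau g$,
$$Z(g)=\tau\Big(\cot b-\frac\gamma{b-\alpha}\Big),\qquad Z'(g)>0\iff b-\alpha<\sqrt\gamma\sin b .$$
If $\alpha>\alpha_*$, then $b-\gamma\tan b<\alpha$ for all $b\in(0,\pi/2)$. So $\sup Z<0$, and (13) gives $\lambda_-<0$.

Now let $\alpha\le\alpha_*$. Then $Z$ vanishes at $g_0=\tan\beta/\tau$, which corresponds to $b=\beta$. For $\alpha<b<\beta$,
$$b-\alpha<\gamma\tan b<\sqrt\gamma\sin b .$$
Thus $Z'>0$ on $(0,g_0)$. The same calculation gives $Z'(g_0)>0$ when $\alpha<\alpha_*$.

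Whenever $Z'>0$ on $(0,g)$, the inverse of $Z$ is a real analytic extension of $g_\mu$ to $(-\infty,Z(g))$. By Stieltjes inversion, $\mu$ has no mass there. In particular $\lambda_-\ge0$. Letting $z\uparrow0$ in (13) gives
$$\int\log\lambda\,d\mu=\frac1\gamma\log\frac{\sin\beta}{\sin\alpha}-1+\log(\tau\cot\beta).$$
This is (8), and proves (b).

### D.4 Absence of Outliers

Let $\alpha<\alpha_*$. Choose $g_0<g_1<g_2$ with $Z'>0$ on $(0,g_2]$ and $\alpha+\gamma\tau g_2<\pi/2$. Then $0<Z(g_1)<Z(g_2)<\lambda_-$.

By (13), $\Phi(g_2,\cdot)$ attains its unique minimum $A(g_2)$ at $Z(g_2)$. Its infimum over $z<Z(g_1)$ is therefore strictly larger.

Suppose that $\|\tilde M\|\le s_0$, that its spectral measure is close enough to $\mu$, and that its least eigenvalue is at most $Z(g_1)$. Then (11) and (12) imply $I(g_2,\tilde M)\ge e^{cN}\,\mathbb EI(g_2,\tilde M)$. By Markov's inequality, this has probability at most $e^{-cN}$. Together with Section D.1, this proves (c) with $\lambda_0=Z(g_1)/2$. ∎

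## E Proof of Theorem 3

### E.1 The Upper Bound

Almost surely $\alpha(\theta)$ never vanishes. A local minimum with $\alpha(\theta)=\pi/2$ would force $F\equiv1$ by analyticity, which has probability zero. For the other angles, apply Lemma 5 with $\hat M=M/\tau$. The angle has density $D\sin^{D-1}\alpha\cos\alpha$, and Hadamard's inequality gives
$$\det{}_+\hat M\le\tau^{-p}(1+\tau^2\eta^2)^p.\tag{14}$$
We let $\eta\downarrow0$ on ranges of angles bounded away from $\pi/2$, and then exhaust. There are three ranges.

**Large angles.** Let $\alpha>\alpha_*+\varepsilon$. On the subspace orthogonal to $\xi$ and $y$, (7) has the form $M_0+\tau M_1$ with $M_0\succeq0$. So if $M\succ0$ at angle $\alpha$, the matrix built from the same gate data at angle $\alpha_*+\varepsilon$ has at most two negative eigenvalues. By Lemma 7(a,b), this has probability at most $e^{-cN^{5/4}}$. The expected number of minima in this range is at most $(CN)^{p/2}e^{-cN^{5/4}}\to0$.

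**Small angles.** By (14), angles below $\alpha_0$ contribute at most $C^N(\pi N)^{p/2}\alpha_0^{D-p}$. This is negligible when $\alpha_0$ is a small enough constant.

**Intermediate angles.** Take $\alpha_N\to\alpha\in[\alpha_0,\alpha_*]$. Apply Lemma 7(a) to $f(\lambda)=\log\max\{\lambda,u\}$, use (14) on the exceptional event, and let $u\downarrow0$ after $N\to\infty$. By (8),
$$\sin^{2N}\!\alpha_N\ \limsup_{\eta\downarrow0}\mathbb E\big[\det{}_+\hat M\mid\alpha_N,\ \|y\|_\infty\le\eta\big]\le e^{2N\Sigma(\alpha)-p+o(N)} .$$
Sequences with limit above $\alpha_*$ are covered by the first range. Since the bounds hold along every convergent sequence, they are uniform.

The function $\Sigma$ is continuous. It is strictly increasing, because $(1-\gamma)\cot\beta>\gamma\tan\beta$ when $\cos^2\beta>\gamma$. Integrating over the angle gives the upper bound in expectation. Markov's inequality gives it with high probability.

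### E.2 The Lower Bound

Fix $\alpha<\alpha_*$ and set
$$L=\lceil N/\sqrt{\log N}\rceil,\qquad q=p-L,\qquad\eta=N^{-1/2}\log^{-3}N .$$
Let $\mathcal A$ be the set of $\theta$ with $\alpha(\theta)\in[\alpha-1/N,\alpha]$ and $|y_j|\le\eta$ for all $j\le q$. By Lemma 4,
$$P_{\mathcal A}:=\mathbb P(\theta\in\mathcal A)=\sin^{2N}\!\alpha\,\big(2\eta\sqrt{N/\pi}\big)^qe^{o(N)}=e^{-O(N\log\log N)}.\tag{15}$$

**Step 1: the volume of $\mathcal A$.** We claim that, with high probability,
$$\operatorname{vol}\mathcal A\ge\pi^pP_{\mathcal A}\,e^{-CN/\log^6N}.\tag{16}$$
Fix the first $q$ angles and condition on the first $q$ generators. Membership in $\mathcal A$ then says that $t$, pulled back through $V$ and the last $L$ gates, lies in a fixed set $S$. We have $\mathbb E|S|=P_{\mathcal A}$, and we need a lower bound on $|S|$.

Let $J_q$ consist of the first $q$ columns of $J$, and put $\mathsf W=J_q^TJ_q$. For uniform $\varphi$, the vector $(y_j)_{j\le q}=J_q^T(i\varphi)$ has density
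$$f(y)=f(0)\big(1-y^T\mathsf W^{-1}y\big)_+^{(D-q-2)/2},\qquad f(0)\propto(\det\mathsf W)^{-1/2}.$$
With high probability $\mathsf W\succeq c$. In that case $f(y)\ge f(0)e^{-CN/\log^6N}$ for $\|y\|_\infty\le\eta$. Always $f(y)\le f(0)$.

By Gram–Schmidt, $\det\mathsf W$ is a product of at most $2q$ independent beta variables. These are the squared lengths of the columns and the squared sines of their angles to the preceding columns. Each such variable $X$ has first parameter at least $cN$, so $\mathbb EX\,\mathbb EX^{-1}=1+O(1/N)$. It follows that $\mathbb Ef(0)\,\mathbb E[f(0)^{-1}]\le C$. By Markov's inequality, $f(0)\ge\mathbb Ef(0)/N$ with high probability.

Combining these bounds gives $|S|\ge P_{\mathcal A}e^{-CN/\log^6N}$ with high probability. By (15), this exceeds $N^{-L/5}$, so Lemma 2 applies to the last $L$ gates. By Fubini's theorem and Markov's inequality, with high probability its conclusion holds for at least half of the choices of the first $q$ angles. This proves (16).

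**Step 2: most of $\mathcal A$ is good.** Fix $\varepsilon>0$ and put $R=(\log N)^{1/20}$. Call $\theta\in\mathcal A$ *good* if:

- $M\succeq\lambda_0$ and $\log\det M\ge p\int\log\lambda\,d\mu_\alpha-\varepsilon N$;
- $\sum_{j>q}y_j^2\le4L/d$;
- the supremum in Lemma 3 is at most $R$.

Given $\theta\in\mathcal A$, the first condition fails with probability at most $e^{-cN/\log^4N}$, by Lemma 7. The second fails with probability at most $Ce^{-cL}$, by Lemma 4. The third fails with probability at most $e^{-cN(\log\log N)^2}/P_{\mathcal A}$, by Lemma 3.

All three are $o(e^{-CN/\log^6N})$. By Markov's inequality, (16) therefore also holds for the set of good points, with a larger $C$.

**Step 3: from good points to minima.** Near a good point, the overlap with $t$ is holomorphic and bounded by $R$ on the complex unit ball. At the center, its modulus is at least $\cos\alpha$. Its logarithm is therefore bounded on a ball of radius $c/R$, and Cauchy's estimates bound the third derivative of $G$ by $CR^3$ on the ball of half that radius.

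So $G$ is $\lambda_0/2$-strongly convex within distance $cR^{-3}$ of a good point. The gradient at that point has norm $O((\log N)^{-1/4})=o(R^{-3})$. Hence there is a local minimum within distance $o(R^{-3})$, with angle at most $\alpha$. Assign the good point to this minimum.

Two good points assigned to the same minimum lie in a common ball of strict convexity, so their gradients differ. The gradients of all good points lie in a set of volume at most $(2\tau\eta)^q(C/N)^{L/2}$. By the change of variables formula, the good points assigned to one minimum have volume at most
$$(2\tau\eta)^q(C/N)^{L/2}\exp\Big(-p\int\log\lambda\,d\mu_\alpha+\varepsilon N\Big).$$
Divide the total good volume by this quantity, and use (15), (8) and $L=o(N)$. With high probability,
$$\operatorname{Crt}_0(\alpha)\ge(\pi N)^{p/2}\exp\big(2N\Sigma(\alpha)-p-\varepsilon N-o(N)\big).$$

Since $\varepsilon$ is arbitrary, this matches the upper bound, and it implies the same lower bound in expectation. Angles $\alpha\ge\alpha_*$ follow from monotonicity of $\operatorname{Crt}_0$ and continuity of $\Sigma$. Finally, strict monotonicity of $\Sigma$ gives the concentration of local minima at $\alpha_*$. ∎
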